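\documentclass{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\def\A{\mathbf A}\def\D{\mathbf D}\def\E{\mathbf E}\def\U{\mathbf U}\def\s{\mathbf S}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cQ{\mathcal Q}
\def\ord{\mathrm{ord}}\def\cris{\mathrm{cris}}\def\dR{\mathrm{dR}}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sn}{sn}\DeclareMathOperator{\End}{End}

\begin{document}

\title[Simple quartics in every characteristic]{Classification of Simple Quartics of Finite Height in Every Characteristic}
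\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28; Secondary 14J10, 14J17, 14G35}
\keywords{Singular quartic, $K3$-surface, simple singularity, positive characteristic}

\begin{abstract}
We extend the equisingular deformation classification of simple quartic surfaces, special or not, to surfaces of finite height in any characteristic $p$, including $p=2$ and the primes dividing the discriminants of the singularities. A complex family survives if and only if its transcendental lattice contains a hyperbolic plane over $\Z_p$. Its reduction is then irreducible, and there are no other families. We also give a classification in every degree, which shows that irreducibility can fail in degree $28$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $k$ be an algebraically closed field of characteristic $p>0$. A quartic $X\subset\mathbb P^3$ is \emph{simple} if its singularities are rational double points. Its minimal resolution $Y$ is a $K3$-surface, and the exceptional curves span a root lattice $\s$, the \emph{set of singularities} of $X$. We put $\mu=\rk\s$ and do not distinguish singular points with the same resolution graph. The \emph{configuration} of $X$ is the primitive hull $\Sigma$ of $\s\oplus\Z h$ in $\Pic Y$, with the class $h$ of a plane section distinguished. The quartic is \emph{non-special} if $\Sigma=\s\oplus\Z h$.

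Over $\C$, non-special quartics were classified up to equisingular deformation by \c C.~G\"une\c s Akta\c s \cite{G1}, following the approach of A.~Akyol and A.~Degtyarev \cite{AD} to plane sextics. She then treated all simple quartics \cite{G2}, which are the perturbations of $390$ maximizing and $39$ further extremal families, and the models of degrees $6$ and $8$ \cite{G3}. These results rest on the Torelli theorem, the lattice theory of Nikulin \cite{Ni} and Miranda--Morrison \cite{MM}, and computer calculations.

In characteristic $p$, the difficult case is that of $p\mid2\det\s$, where the moduli spaces can have bad reduction. The closest earlier work is due to K.~Madapusi \cite{M25}. He applies the method of Chai and Hida \cite{Ch,Hi} to the components modulo $p$ of special cycles of sufficiently small codimension in orthogonal Shimura varieties. Equisingular strata have every codimension up to $19$, and two new things happen in this range. A stratum can become entirely supersingular, and a complex family can break into two irreducible components. We determine when each of them occurs, and we show that the second never occurs for quartics.

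\subsection{Principal results}
Let $\cM_k(\Sigma)\subset\mathbb P^{34}_k$ be the set of simple quartics with configuration $\Sigma$, with the Zariski topology. Its connected components are the \emph{equisingular families}. A complex family gives a primitive embedding of $\Sigma$ in $\mathbf L=2\E_8\oplus3\U$, and the genus of $T=\Sigma^\perp$ depends on $\Sigma$ only. We call $\Sigma$ \emph{$p$-ordinary} if it is realized over $\C$ and $T\otimes\Z_p$ contains $\U\otimes\Z_p$.

\begin{theorem}\label{main}
Let $p$ be any prime and $\Sigma$ any configuration of quartics, special or not.
\begin{enumerate}
\item If $\Sigma$ is $p$-ordinary, the connected components of $\cM_k(\Sigma)$ are in a one-to-one correspondence with those of $\cM_\C(\Sigma)$. Each of them is irreducible of dimension $34-\mu$, and its general member is ordinary.
\item Otherwise, every quartic in $\cM_k(\Sigma)$ is supersingular.
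\end{enumerate}
\end{theorem}

The proof uses neither a computer nor the lists of complex families. Combined with \cite{G2}, the theorem enumerates all families that contain a quartic of finite height. For non-special quartics the answer is as follows; $\ell_p$ is the minimal number of generators of the $p$-primary part of the discriminant group.

\begin{corollary}\label{nonspecial}
A set $\s$ is realized by a non-special quartic of finite height over $k$ if and only if it is a perturbation of a set in \cite[Tables 1 and 2]{G1} and one of the following holds.
\begin{enumerate}
\item $\mu+\ell_p(\s)\le18$ and $p$ is odd, or $\mu+\ell_2(\s)\le16$ and $p=2$.
\item $p$ is odd, $\mu+\ell_p(\s)=19$, and $(-1)^{e+1}d$ is a square modulo $p$. Here $d$ is the product of those orders $|\disc P|$, $P$ a point of $\s$, that are prime to $p$; and $e$ is the number of points $\E_6$ if $p=3$, and $0$ otherwise.
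\item $p=2$, $\mu+\ell_2(\s)=18$, and either $\s$ has a point $\A_{4m+1}$, $\D_{4m+2}$ or $\E_7$, or it has an even number of points of the types $\A_m$ $(m\equiv2,3,4)$, $\D_m$ $(m\equiv3,4,5)$ and $\E_6$, the congruences being modulo $8$.
\end{enumerate}
In this case the non-special stratum has $r+2c$ components if $\mu=19$, with $(r,c)$ as in \cite[Table 1]{G1}. It has two components for
\[\D_6+2\A_6,\quad\D_5+2\A_6+\A_1,\quad2\A_7+2\A_2,\quad3\A_6,\quad2\A_6+2\A_3,\]
and it is irreducible in all other cases.
\end{corollary}

Configurations and strata make sense in any degree $h^2>0$, see \S\ref{models}. Call $p$ \emph{critical} if $\mu\le18$ and $T\otimes\Z_p=(\U\otimes\Z_p)\oplus T_0$ with $x^2/2\equiv0\bmod p$ on $T_0$. Then each isometry of $T\otimes\Z_p$ permutes the two isotropic lines of the quotient $\U/p\U$; let $\varepsilon=\pm1$ be the sign of this permutation. For a complex family, let $\Gamma\subset O(T)$ be the image of the automorphism group of its oriented homological type.

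\begin{theorem}\label{general}
Let $\Sigma$ be a configuration of any degree. If it is not $p$-ordinary, all surfaces in its stratum over $k$ are supersingular. If it is $p$-ordinary, this stratum is a disjoint union of open subsets indexed by the complex families, and each of them is generically ordinary, with $19-\mu$ moduli. Such a subset has exactly two irreducible components if $p$ is critical and $\varepsilon(\Gamma)=1$. Otherwise it is irreducible.
\end{theorem}

Two components do occur for $\E_8+\A_8+\A_2$ in degree $28$ and characteristic $7$, see \S\ref{example}. Our results do not enumerate the strata that consist entirely of supersingular surfaces, and we do not decide which of those are nonempty.

\subsection{Contents of the paper}
In \S\ref{prelim} we state the known results that we use. In \S\ref{ordinary} we describe the components of the ordinary locus of an orthogonal Shimura variety. This replaces the Torelli theorem in \S\ref{reduction}, where the classification is reduced to lattices. The principal results are proved in \S\ref{proofs}; the main step is Proposition \ref{nosplit}, by which no family of quartics splits.

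\section{Preliminaries}\label{prelim}

Our statements do not change under extensions of $k$, so we take $k=\bar{\mathbb F}_p$. Put $W=W(k)$, fix an isomorphism $\C\cong\C_p$, and let $\cO\subset\C_p$ be the ring of integers.

\subsection{Lattices}
All lattices are even, and $q$ denotes a prime. For a lattice $T$ we write $T_q=T\otimes\Z_q$ and $Q(x)=-x^2/2$, and we put
\[\rad T=\{x\in T/pT: x\cdot T=0,\ Q(x)=0\}.\]
Division by $p$ identifies $\rad T$ with $\{x\in\disc T:px=0,\ pQ(x)\in\Z\}$. Hence mutual orthogonal complements in a lattice unimodular at $p$ have radicals of the same dimension. Also, one of them is maximal at $p$ if and only if the other is.

Let $T$ have signature $(2,n)$, $n\ge1$. Put $V=T\otimes\Q$ and $G=\operatorname{Spin}(V)$, and let $D$ be a component of the period domain. We normalize the spinor norm on reflections by $\sn r_v=Q(v)$, so that the stabilizer $O^+(V)$ of $D$ is given by $\sn>0$. We use the following facts, see \cite{OM,PR}. Spin groups satisfy weak approximation, and $G$ satisfies strong approximation. In dimension at least $3$, every positive rational number is the spinor norm of a rotation. A ternary form over $\Q$ is anisotropic at an even number of places; we refer to this as \emph{reciprocity}.

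\subsection{Kuga--Satake varieties}\label{shimura}
A point $z\in D$ defines a Hodge structure on the Clifford algebra $C(V)$, hence an abelian variety $\mathcal A_z$ up to isogeny. For a neat compact open subgroup $K=K_pK^p\subset G(\mathbb A_f)$, put $\Gamma_K=G(\Q)\cap K$ and
\[X_K=G(\Q)\backslash D\times G(\mathbb A_f)/K=\Gamma_K\backslash D.\]
Let $T\subset T'$ be a primitive embedding in a lattice of signature $(2,n')$ that is unimodular at $p$, and put $\Lambda=T^\perp$. For small level away from $p$, the Shimura variety of $\operatorname{GSpin}(T')$ has a smooth model $\mathcal S$ over $W$, finite over a Siegel moduli space. Its abelian scheme has Tate module $C(T'_p)$, and the fibre at $z\in D$ is isogenous to a power of $\mathcal A_z$. The following holds for every $p$; for (S1) and (S2), see \cite{M16}, \cite[\S4]{KM} and \cite[\S4.3]{AGHM}.

\smallskip
(S1) There is a horizontal subbundle $\mathbf V\subset\End H_\dR$ with the nondegenerate quadratic form $Q(u)=u\circ u$. The sections of $\mathbf V$ that kill the Hodge subbundle and take values in it form an isotropic line $\mathbf F$. The Kodaira--Spencer map identifies the tangent bundle of $\mathcal S$ with $\operatorname{Hom}(\mathbf F,\mathbf F^\perp/\mathbf F)$. At a $k$-point, $\mathbf V$ lifts to a direct summand $\mathbf V_\cris\subset\End H_\cris$, and $\mathbf V_\cris[1/p]$ is stable under the conjugation $\varphi$ by Frobenius.

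(S2) An endomorphism is \emph{special} if its realizations lie in $\mathbf V$; over a connected base this can be checked at one point. The scheme $Z$ of isometric maps from $\Lambda$ to the special endomorphisms is finite and unramified over $\mathcal S$, and is locally given by $\rk\Lambda$ equations. The tangent space of $Z_k$ consists of the maps $\mathbf F\to\mathbf F^\perp/\mathbf F$ with image orthogonal to $\Lambda$. So $Z$ is smooth of relative dimension $n$ wherever $\Lambda\otimes k\to\mathbf F^\perp/\mathbf F$ is injective.

(S3) Let $K$ be the intersection of the level subgroup with $G(\mathbb A_f)$. Then $X_K$ is a component of $Z_\C$, and $\Gamma_K$ acts trivially on $\disc T$. If $Z$ is flat with normal special fibre, then the component of $Z$ containing $X_K$ has geometric generic fibre $X_K$ and a connected special fibre \cite[Theorem 1, Corollary 4.1.11]{M19}.

\subsection{$K3$-surfaces}
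Let $Y$ be a $K3$-surface over $k$. We refer to \cite{De,Hu} for general facts.

\smallskip
(K1) The map $c_1\colon\Pic Y/p\to H^2_\dR$ is injective. If $Y$ has finite height $t$, then $\rk\Pic Y\le22-2t$, and $H^2_\cris=H_{<1}\oplus H_1\oplus H_{>1}$ according to the slopes.

(K2) If $Y$ is supersingular, i.e., of infinite height, then $\rk\Pic Y=22$ \cite{M15,KM,IIK} and $\det\Pic Y=-p^{2\sigma}$, $1\le\sigma\le10$. The radical of $\Pic Y$ has dimension $2\sigma$, and the quotient of $\Pic Y/p$ by it is nondegenerate and not split \cite{Og,RS}.

(K3) An ordinary $Y$ has a canonical lift to $W$, to which all line bundles extend \cite{Ny}. The Galois module $H^2(\Z_p(1))$ of this lift is $\Z_p(1)\oplus\Z_p^{20}\oplus\Z_p(-1)$ \cite[Theorem C]{Ta}.

(K4) Let $a\in\mathbf L$ be primitive with $a^2>0$. For a suitable $T'\supset a^\perp$, a finite \'etale cover of the smooth locus of the moduli stack over $W$ of primitively polarized $K3$-surfaces of degree $a^2$ has an unramified morphism to $\mathcal S$. Over $\C$ it is the period map, and on the generic fibre it is compatible with the $p$-adic local systems. See \cite{M15} and, for $p=2$, \cite{KM,IIK}.

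\section{The ordinary locus}\label{ordinary}

In this section $n\ge1$ and $V_p$ is isotropic. The result, Proposition \ref{tube}, is a form of the irreducibility of the Igusa tower, cf.\ \cite{HX,KS,M25}. The use of special points follows Chai and Hida \cite{Ch,Hi}. We give a proof because we need all primes and all dimensions.

\subsection{Connectedness at one level}
Call $z\in D$ \emph{ordinary} if $\mathcal A_z$ has good ordinary reduction over $\cO$. The ordinary points form a quasi-compact rigid analytic open subset $X_K^\ord\subset X_K$, the preimage of the tube of the ordinary locus of a Siegel moduli space. These subsets are compatible with all Hecke correspondences. Recall that, in a flat model, the tube of a connected reduced open subset of the special fibre is connected.

Call $z$ \emph{split} if the positive plane $P$ defined by $z$ is rational and $P_p$ is isotropic. Such points exist by weak approximation. In this case $\mathcal A_z$ is isogenous to a power of an elliptic curve with complex multiplication by a field in which $p$ splits. So $z$ is ordinary, and the multiplicative part of its rational Tate module $C(V_p)$ is $F\cdot C(V_p)$, where $F$ is one of the two isotropic lines of $P_p$.

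\begin{lemma}\label{onelevel}
There is a subgroup $K_p$ such that $X_K^\ord$ is connected for all small $K^p$.
\end{lemma}

\begin{proof}
Rescaling $Q$ does not change the even Clifford algebra, hence it does not change $X_K^\ord$. So we may take $T$ maximal at $p$, with $T_p=\U_p\oplus T_0$ and with $Q$ representing a unit on $T_0$. Choose $T'$ as in \S\ref{shimura}. Then $\Lambda$ is maximal at $p$, and $R=\rad\Lambda$ has dimension at most $n-1$.

Let $x\in Z(k)$ be a point where $\Lambda\otimes k\to\mathbf F^\perp/\mathbf F$ is not injective. We claim that $\mathbf F$ lies in the image of $\Lambda\otimes k$. This is clear unless $\Lambda_W=\Lambda\otimes W$ is smaller than its saturation $M$ in $\mathbf V_\cris$, so assume that it is.

First, $pM\subset\Lambda_W$. Indeed, by maximality $Q/p$ is an anisotropic form on $R$. As $\mathbb F_p$ is perfect, no nonzero vector of $R\otimes k$ is both isotropic for this form and orthogonal to $R$. A primitive $\lambda\in\Lambda_W$ with $\lambda/p^2\in M$ would give such a vector.

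Next, $\varphi M\ne M$, for otherwise $M$ descends to a proper even overlattice of $\Lambda_p$. Since $M$ and $\varphi^{-1}M$ have the same length over $\Lambda_W$, there is $u\in\varphi^{-1}M\smallsetminus M$. As $\varphi u$ is integral, $u$ preserves the preimage $H'\subset H_\cris$ of the Hodge subspace. Hence $pu$ maps $H_\cris$ to $H'$ and $H'$ to $pH_\cris$. Thus $pu\in\Lambda_W$ reduces to a generator of $\mathbf F$, which proves the claim.

Since $\mathbf F$ is isotropic and orthogonal to $\Lambda$, it lies in the image of $R\otimes k$. On a dense open subset of any subvariety consisting of such points $x$, the image of $R$ spans a horizontal subbundle of rank at most $n-1$ containing $\mathbf F$. By (S1), the subvariety has dimension at most $n-2$. By (S2), $Z$ is then flat, and $Z_k$ is a local complete intersection smooth in codimension one, hence normal. By (S3), the component containing $X_K$ has irreducible special fibre. The set $X_K^\ord$ is the tube of a nonempty open subset of this fibre.
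\end{proof}

\subsection{Arbitrary level}
Let $\cQ$ be the set of isotropic lines in $V_p$.

\begin{proposition}\label{tube}
For each ordinary $z$, the multiplicative part of $C(V_p)$ is $F(z)\cdot C(V_p)$ for a unique $F(z)\in\cQ$. For each $K$, the map $F$ induces a bijection $\pi_0(X_K^\ord)\to K_p\backslash\cQ$.
\end{proposition}

\begin{proof}
The group $G(\mathbb A_f)$ acts on the profinite set $\Pi=\varprojlim\pi_0(X_K^\ord)$. The multiplicative part defines an equivariant map from $\Pi$ to the Grassmannian of $C(V_p)$. The group $K_p$ of Lemma \ref{onelevel} is transitive on $\Pi$. Therefore an element of $G(\mathbb A_f^p)$ that fixes one point acts trivially. Also, $\Pi/K'_p$ is finite for each open $K'_p\subset K_p$.

If $q\ne p$ and $V_q$ is isotropic, then $G(\Q_q)$ is generated by divisible groups. It acts trivially on these finite sets, hence on $\Pi$. Let $J$ be the finite set of the remaining primes, including $p$.

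Let $z$ be split, with plane $P$. Let $y\in\Pi$ be the class of $[z,1]$, and $I\subset G$ the stabilizer of $z$. The group $I$ satisfies weak approximation. For $n\le2$ it is a torus of dimension at most $2$, hence a rational variety. For $n\ge3$ it is an extension of the rational torus $SO(P)$ by $\operatorname{Spin}(P^\perp)$, and $I(\Q)\to SO(P)(\Q)$ is onto because all positive numbers are spinor norms on $P^\perp$. Since $I(\Q)$ fixes $y$, so does $I(\Q_q)$ for each $q\in J$.

Let $q\in J$, $q\ne p$. Then $n\le2$, and $G(\Q_q)$ is the $n$-th power of the group of norm one quaternions. Each element of each factor preserves an oriented plane in $V_q$. By weak approximation, every plane in $V_q$ is $G(\Q_q)$-conjugate to $P_q$ for some split point. Hence $G(\Q_q)$ acts trivially as well.

The stabilizer of $y$ in $G(\Q_p)$ is closed and cocompact. It lies in the parabolic subgroup stabilizing $F(z)$, and it contains the Levi subgroup $I(\Q_p)$. Its intersection with the unipotent radical $\Q_p^n$ is thus closed, cocompact and stable under multiplication by $p^{\pm2}$, so it is the whole radical. Therefore $\Pi=\cQ$, and both assertions follow.
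\end{proof}

By the functoriality of Clifford algebras, $F(gz)=gF(z)$ for all $g\in O^+(V)$.

\section{Simple models of $K3$-surfaces}\label{reduction}

\subsection{Marked models}\label{models}
A \emph{configuration} is a finite index extension $\Sigma\supset\s\oplus\Z h$, $h^2>0$, in which all roots orthogonal to $h$ lie in the root lattice $\s$. Put $n=19-\mu$. Fix simple roots in $\s$, and let $A$ be the finite group of isometries of $\Sigma$ that preserve $h$ and the set of simple roots. A \emph{marked model} is a $K3$-surface $Y$ with a primitive embedding $\Sigma\subset\Pic Y$ such that $h$ is nef and the curves orthogonal to $h$ are the simple roots. Let $\cN$ be the stack of marked models over $W$. The \emph{stratum} of $\Sigma$ is $\cN_k/A$.

Choose $v\in\s$ positive on the simple roots, and let $a\in\Sigma$ be the primitive vector on the ray of $mh+v$, where $m>\sqrt{3|v^2|}$. By the Hodge index theorem, $(v\cdot r)^2\le3|v^2|(h\cdot r)^2$ for each root $r$ with $h\cdot r\ne0$. So a primitive embedding is a marking if and only if $a$ is ample and all roots orthogonal to $h$ lie in $\s$. These conditions are open. Thus $\cN$ is separated, of finite type, and unramified over the stack of polarized $K3$-surfaces of degree $a^2$.

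By the Torelli theorem and the surjectivity of the period map, the components of $\cN_\C/A$ correspond to the oriented homological types, cf.\ \cite[\S3]{G1}. The surfaces of one such family are parametrized by $\Gamma\backslash D^\circ$, where $D^\circ\subset D$ is the complement of a locally finite union of hyperplanes. Here $\Gamma$ consists of the elements of $O^+(T)$ whose action on $\disc T\cong-\disc\Sigma$ is induced by $A$.

\subsection{Local structure}

\begin{lemma}\label{artin}
Let $Y$ be supersingular, and let $M$ be a lattice of rank $20-n$ such that $M_p$ embeds primitively in both $10\U_p$ and $(\Pic Y)_p$. Then $\sigma\le n$.
\end{lemma}

\begin{proof}
The bilinear form on $M/p$ has rank at least $20-2n$ and at most $22-2\sigma$. If $\sigma>n$, both bounds are attained. Then the kernel $R$ of this form lies in $\rad\Pic Y$, and $(M/p)/R$ is the non-split space of (K2). But $M/p=R^\perp$ in $10\U/p$, and $R^\perp/R$ is split.
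\end{proof}

\begin{lemma}\label{local}
The stack $\cN$ is smooth of relative dimension $n$ at the points of finite height, and the ordinary points are dense among them. If such points exist, $\Sigma$ is $p$-ordinary. If $\Sigma$ is $p$-ordinary, the ordinary locus $\cN_k^\ord$ is dense in $\cN_k$, and $\cN$ is flat and normal.
\end{lemma}

\begin{proof}
Locally, $\cN$ is given by $20-n$ equations in the $20$-dimensional deformation space of $Y$ over $W$. Its tangent space is the annihilator of $c_1(\Sigma)\subset H^1(\Omega^1)$.

Let $Y$ have finite height. By (K1), $\Sigma\otimes k$ embeds in $H_1/p$. The Hodge line $\omega=H^0(\Omega^2)$ lies in $H_{>1}/p$, and the image $\omega'$ of Frobenius is a line in $H_{<1}/p$. Hence $\Sigma\otimes k$ embeds in $H^1(\Omega^1)$, which gives smoothness. The line $\omega'$ is horizontal, and $Y$ is non-ordinary if and only if $\omega\perp\omega'$. If this held on an open set, differentiation would give $\omega'\subset\Sigma\otimes k+\omega$, which is impossible. For the canonical lift of an ordinary point, $\Z_p(1)\oplus\Z_p(-1)$ is a hyperbolic plane in $T_p$.

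Now let $\Sigma$ be $p$-ordinary, so that $\Sigma_p$ is primitive in $10\U_p$. Let $Y$ be the generic member of a component of the supersingular locus. The tangent space of this component annihilates $c_1(\Pic Y)$. The span of $\Pic Y$ has colength $\sigma$ in $H^2_\cris$, so its image in $H^1(\Omega^1)$ has dimension at least $21-\sigma$. The component thus has dimension at most $\sigma-1$, which is less than $n$ by Lemma \ref{artin}. All components of $\cN_k$ have dimension at least $n$. Hence $\cN$ is a flat local complete intersection with generically smooth special fibre and smooth generic fibre, and it is normal.
\end{proof}

\subsection{Surfaces of Picard rank $20$}

\begin{lemma}\label{good}
Let $Y$ be a complex $K3$-surface whose transcendental lattice has rank $2$ and becomes $\U_p$ over $\Z_p$. Then $Y$ has good ordinary reduction over $\cO$, with the same Picard lattice and ample cone.
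\end{lemma}

\begin{proof}
By \cite{SI,Sh}, $Y$ is the elliptic surface
\[y^2=x^3-3\alpha t^4x+t^5(t^2-2\beta t+1),\qquad\alpha^3=J_1J_2,\quad\beta^2=(1-J_1)(1-J_2),\]
where $j_i=1728J_i$ are the invariants of two elliptic curves with complex multiplication by a field in which $p$ splits. For $p\ge5$, this equation is integral and remains minimal modulo the maximal ideal.

For $p\le3$, the $j_i$ are units, since the curves have ordinary reduction. Comparing $c_4$ and $c_6$, we can write the same surface as
\[y^2+txy=x^3+t^5(t^2+ut+v),\qquad v=\frac1{j_1j_2},\quad u+432u^2=1728v-\frac1{j_1}-\frac1{j_2}.\]
Hensel's lemma gives an integral $u$. The discriminant of the reduction is equal to $-t^{11}(t^2+ut+v)$, so the reduction is again minimal.

In both cases the reduction is a $K3$-surface with rational double points, and we resolve them simultaneously \cite{Ar}. The special fibre is not supersingular, by Lemma \ref{artin} with $n=0$. By (K1), it is ordinary of Picard rank $20$. The index of the specialization map is a power of $p$ and divides $\det\Pic Y$, so it is $1$. An ample class of the special fibre therefore lifts, and the ample cones agree.
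\end{proof}

\subsection{The arithmetical reduction}
For a complex family, let $\bar\Gamma$ be the closure of $\Gamma$ in $O(T_p)$. Let $\cQ^\circ\subset\cQ$ be the set of lines spanned by a vector $e\in T_p$ with $e\cdot T_p=\Z_p$.

\begin{proposition}\label{types}
Let $\Sigma$ be $p$-ordinary and $n\ge1$. The $A$-orbits of connected components of $\cN_k^\ord$ are in a one-to-one correspondence with the pairs consisting of a complex family and a $\bar\Gamma$-orbit in $\cQ^\circ$. The pair is obtained by lifting a point to $\cO$ and taking $F(z)$, where $z$ is the period of the lift.
\end{proposition}

\begin{proof}
Remove the non-ordinary points from the special fibre of $\cN$ and pull back the cover of (K4). Let $\cN'$ be a connected component that meets the special fibre. It is smooth over $W$, so $\cN'_\C$ is connected and lies over one family. The lattice $\Lambda=T^\perp\subset T'$ is constant on $\cN'_\C$ and acts by special endomorphisms. They are defined after a finite extension of $W$, which affects nothing, and they extend to $\cN'$ by normality. We obtain an unramified morphism $\kappa\colon\cN'\to Z$ that maps $\cN'_\C$ to some $X_K$, where $\Gamma_K$ acts on $T$ through $\Gamma$.

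\emph{The map is well defined.} For a canonical lift, (K3) gives a plane $\U_p=\langle e,f\rangle\subset T_p$ such that the Galois group acts trivially on its complement in $T'_p$. So it acts on $eC(T'_p)$ and $fC(T'_p)$ by two crystalline characters whose ratio is cyclotomic. Hence the period $z$ is ordinary, and $F(z)$ is $\langle e\rangle$ or $\langle f\rangle$, a line in $\cQ^\circ$. The tube of a component of $\cN'_k$ is connected and maps to $X_K^\ord$. So the $K_p$-orbit of $F$ is constant on this tube.

\emph{A point of $X_K^\ord$ with $F\in\cQ^\circ$ reduces to a smooth point of $Z$.} Let $F=\langle e\rangle$ and $e\cdot f=1$, with $e,f\in T_p$. Suppose that $\lambda\in\Lambda$ kills the multiplicative part of $C(T'_p)$ modulo $p$. Then $\lambda e\equiv0$, so $\lambda$ is a multiple of $e$ modulo $p$. Pairing with $f$ gives $\lambda\in p\Lambda$. Hence $\Lambda\otimes k$ acts faithfully on the Lie algebra of the reduction of the abelian variety. Since $\mathbf F$ acts on it by zero, (S2) applies. In particular, $\kappa$ is \'etale along $\cN'_k$.

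\emph{Injectivity.} Let $y_1,y_2\in\cN(\cO)$ have ordinary reductions and give the same pair. The orbits of $K_p$ on $\cQ$ are open, so we can choose periods $z_1,z_2\in D^\circ$ with $F(z_2)\in K_pF(z_1)$, where $K$ is defined by a component $\cN'$ containing a point over $y_1$. Since $D^\circ$ is connected, $\cN'_\C$ also contains a point with period $z_2$. It lies over an $A$-translate of $y_2$, so it extends to $\cO$. By Proposition \ref{tube}, the two points map to the same component of $X_K^\ord$. So their reductions map to the same component of the smooth locus of $Z_k$, which is irreducible.

The components of $\cN'_k$ containing these reductions therefore have overlapping images. As $\kappa$ is \'etale, they contain points with lifts having the same image in $X_K$. These lifts are $A$-equivalent over $\C$ by the Torelli theorem. They are $A$-equivalent over $\cO$ because $\cN$ is separated.

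\emph{Surjectivity.} Each line of $\cQ^\circ$ lies in the span of a plane $\U_p\subset T_p$. The group $G(\Q_p)$ is transitive on the ordered pairs of non-orthogonal isotropic lines, and $G(\Q)$ is dense in $G(\mathbb R)\times G(\Q_p)$. So we can move a split point to a split point $z\in D^\circ$ with $P_p\cap T_p\cong\U_p$ and with $F(z)$ in any prescribed orbit. By Lemma \ref{good}, the corresponding marked model extends to $\cO$ with ordinary reduction.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{general}}
By Lemma \ref{local}, we may assume that $\Sigma$ is $p$-ordinary. Then $\cN$ is normal. Each of its components that meets $\cN_k$ has a $W$-point, hence a geometrically connected generic fibre. This gives the decomposition indexed by the complex families, and it remains to count the components of $\cN_k^\ord$.

If $n=0$, then $\cN$ is \'etale and separated over $W$, and each complex point extends to $\cO$ by Lemma \ref{good}. So the points of the two fibres correspond bijectively.

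If $n\ge1$, we count the orbits in Proposition \ref{types}. Write $T_p=\langle e,f\rangle\oplus T_0$. By strong approximation, $\bar\Gamma$ contains the Eichler transvections $E(e,w)$ and $E(f,w)$, $w\in T_0$. Consider a line $\langle xe+yf+v\rangle\in\cQ^\circ$. If $x$ or $y$ is a unit, a transvection takes it to $\langle e\rangle$ or $\langle f\rangle$, respectively. Otherwise $v\cdot w$ is a unit for some $w\in T_0$, and $E(e,w)$ makes $x$ a unit. So there are at most two orbits.

If $Q(w)$ is a unit for some $w\in T_0$, then both coordinates $x,y$ of $E(e,w)f$ are units, and there is one orbit. Otherwise $p$ is critical. The two orbits of the transvections are then distinguished by their images in $\U/p\U$, and $\bar\Gamma$ joins them if and only if $\varepsilon(\Gamma)\ne1$.\qed

\subsection{A quadratic character}
Assume that $p$ is critical and $\varepsilon(\Gamma)=1$. Put $\cD=\disc\Sigma$ and $\ell_q=\ell_q(\Sigma)$; thus $\ell_p=n$. Let $\mathbf K\subset\prod_qO(T_q)$ consist of the elements whose action on $\cD$ is induced by $\pm A$. The next lemma is in the spirit of \cite{MM}.

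\begin{lemma}\label{character}
There are a squarefree integer $\Delta$ and a finite set $B$ of primes, of even cardinality, such that
\[\varepsilon(g_p)=\prod_{q\in B}\det g_q\cdot\prod_q(\Delta,\sn g_q)_q\qquad\text{for all }g\in\mathbf K.\]
\end{lemma}

\begin{proof}
Consider the map $\theta=(\det,\sn)$ to $\prod_q\{\pm1\}\times\mathbb A_f^\times/\mathbb A_f^{\times2}$. One has $\theta(O^+(V))=\{\pm1\}\times\Q_{>0}$ modulo squares. If $g\in\mathbf K$ and $\theta(g)$ lies in this subgroup, then, by strong approximation, $g$ is a limit of elements of $\mathbf K\cap O^+(V)=\pm\Gamma$. So $\varepsilon(g_p)=1$. Hence $\varepsilon$ descends to a closed subgroup of the compact quotient $\bigl(\prod_q\{\pm1\}/{\pm1}\bigr)\times\hat\Z^\times/\hat\Z^{\times2}$, and it extends to a character of this quotient. All such characters have the stated form.
\end{proof}

Put $f_q(s)=-(\Delta,s)_q$ for $q\in B$ and $f_q(s)=(\Delta,s)_q$ otherwise. A reflection $r_v\in O(T_q)$ contributes the factor $f_q(Q(v))$. Call $q$ \emph{ramified} if it ramifies in $\Q(\sqrt\Delta)$, and \emph{active} if it is ramified or lies in $B$. If $Q(v)$ is a unit, $r_v$ acts trivially on $\cD$. This has the following consequences.

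\smallskip
(a) \emph{The prime $p$ is unramified and lies in $B$.} Indeed, reflections in $\U_p$ have $\varepsilon=-1$, and $Q$ takes all unit values on $\U_p$.

(b) \emph{If $q\ne p$, then $f_q(s)=1$ for each unit value $s$ of $Q$ on $T_q$.} A unimodular plane represents all units. So an active $q\ne p$ has $\ell_q\ge n+1$, and $\ell_q=n+2$ if $q=2$ or $q$ is unramified. If $2\in B$ is unramified, then $\cD_2$ is \emph{even}, i.e., it has no summand $\langle\pm\frac12\rangle$; for $p=2$ this is part of being critical.

\subsection{Families of quartics do not split}

\begin{proposition}\label{nosplit}
For each complex family of quartics and each critical prime $p$, one has $\varepsilon(\Gamma)\ne1$.
\end{proposition}

Assume the contrary, and take $\Delta$ and $B$ as above. We first list the restrictions that will be used.

Write $\cE=\disc(\s\oplus\Z h)$ and $\cD=\cK^\perp/\cK$, where $\cK\subset\cE$ is the kernel of the extension. A \emph{$q$-point} is a point of $\s$ whose discriminant has order divisible by $q$. The points $\A_{4m-1}$ and $\D_{2m+1}$ are \emph{big}, and the other $2$-points are \emph{small}. Let $b$ be the number of big points and $c=\ell_2(\s)-b$; then $b+c\equiv\mu\bmod2$. For odd $q$ there are at least $\ell_q$ $q$-points. We constantly use the bound $\mu=19-n\le18$. For example, by (b), an active prime $q\ne p$ is at most $7$.

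\smallskip
(c) \emph{The kernel.} The \emph{norm} of a class in $\disc\s$ is the minimum of $-x^2$ on it. Since $\Sigma$ has no new roots orthogonal to $h$, a nonzero element of $\cK\cap\disc\s$ has even norm at least $4$. Since $\Sigma$ has no $e$ with $e^2=0$ and $e\cdot h=2$, an element $h/2+x\in\cK$ has $x$ of odd norm at least $3$. The well-known norms of the classes of root lattices give the following.
\begin{itemize}
\item Give $\A_{3m-1}$ weight $m$ and $\E_6$ weight $2$. The support of an element of order $3$ in $\cK$ has weight $6$ or $9$. So it has rank at least $12$, and at least $15$ if it contains $\A_{11}$.
\item The support of an element of larger prime order is $4\A_4$, $\A_9+2\A_4$, $2\A_9$ or $3\A_6$.
\item If $h/2\notin\cK^\perp$, then $2\cK_2$ contains an element $h/2+x$, and the big points have total rank at least $9$.
\item Without $\A_7$ and $\A_{15}$, the group $N=\cK\cap2\cE_2$ is a binary code on $h$ and the big points. Its nonzero words have even weight at least $4$, where $\A_{11}$ counts three times.
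\end{itemize}

Next we list symmetries. If $\gamma\in\cD_q$ generates an orthogonal summand of order $m>2$, then the reflection in $\gamma$ is induced by $r_v$, where $v/m$ represents $\gamma$. Modulo squares, $Q(v)=2\gamma^2$. For $q=p$, all vectors $v$ used below reduce to $\rad T$, so that $\varepsilon(r_v)=1$.

\smallskip
(d) \emph{Odd primes.} For a $q$-point $P$, let $s_P=2\gamma^2$, where $\gamma$ generates $\disc_qP$. It has odd valuation unless $P=\A_8$ or $\A_{17}$. Modulo squares in $\Q_q$,
\[\begin{array}{c|ccccc|cc|c}
P&\A_2&\A_{11}&\A_5&\E_6&\A_8&\A_4&\A_9&\A_6\\\hline
s_P&-3&-3&3&3&-1&10&5&7
\end{array}\]
If $P\ne\A_{11},\A_{14}$ is outside the support of $\cK_q$, its nontrivial symmetry acts on $\cD_q$ only, so $f_q(s_P)=1$. If two equal points $P$ of odd determinant have the same coordinates on $\cK_q$ up to sign, their transposition gives $f_q(2s_P)=1$. In particular, $3\nmid\Delta$ if $\cK_3=0$ and $\s$ contains $2\A_2$, $\A_2+\A_5$ or $\A_2+\E_6$. Likewise, $5\nmid\Delta$ if $\cK_5=0$ and $\s$ contains $2\A_4$ or $\A_4+\A_9$.

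(e) \emph{Short classes.} Call $y\in\cE$ \emph{short} if it is $h/2$, a class of norm $1$ of a point $\D_m$ (with $\D_3=\A_3$), or the sum of the classes of two points $\A_1$. If such a $y$ lies in $\cK^\perp$, the map $x\mapsto x+2(x\cdot y)y$ is induced by $\pm A$. It lifts to $r_v$ with $v/2$ representing $y$, so $f_2(2u)=1$ for some unit $u$. If $y=2\gamma$ with $\gamma\in\cK_2^\perp$, then $f_2(2\gamma^2)=1$.

(f) \emph{Points $\A_3$ and $\A_7$.} Suppose that two points $\A_3$ have the same coordinates on $\cK$ up to sign, or that all coordinates of $\cK$ at a point $\A_7$ are divisible by $4$. The transposition, or the symmetry of $\A_7$, is then the reflection in a class of order $4$ and square $-3/2$. So $f_2(4u)=1$ for some $u\equiv1\bmod4$.

(g) \emph{Determinants.} Let $n=1$, so that $\det T=-|\cD|$. If $q$ is odd, $\cK_q=0$ and $P$ is the only $q$-point, then $T_q\supset\U_q$ if and only if $-2s_P|\cD|$ is a square in $\Q_q$. If there are no $2$-points, then $T_2\supset\U_2$ if and only if $|\disc\s|\equiv7\bmod8$.

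\begin{lemma}\label{two}
Let $2$ be ramified. Assume that $\cD_2$ has no element of order $16$ and has $e\le1$ summands $\Z/8$. Then $\Delta$ is odd. If $\cD_2$ has a summand $\Z/2$, then $|2\cD_2|<|2\cE_2|$, and $Q$ on $T_2$ is an orthogonal sum of
\begin{itemize}
\item $r\in\{1,2\}$ forms $tx^2$ with $t$ odd and $f_2(t)=1$,
\item $j\ge0$ forms $4xy$ or $4(x^2+xy+y^2)$, and
\item $e$ forms $4t'x^2$ with $t'$ odd.
\end{itemize}
Consequently, whenever $2$ is ramified, $|\cD_2|\ge32$ and $\s$ contains $\A_7$, $\A_{15}$ or two big points.
\end{lemma}

\begin{proof}
By (b), $T_2$ has no unimodular part. It has no summand $2xy$ or $2(x^2+xy+y^2)$ either. Indeed, such a summand contains vectors that are congruent modulo $2$ and take all values $2u$, and their reflections act on $\cD$ in the same way. So the Jordan constituent of scale $2$ is diagonal of rank $r\le2$.

Let $r=0$. The constituent of scale $4$ has rank at least $2$. If it is diagonal, take orthogonal basis vectors $v,w$ and put $v'=v+2w$. Otherwise take $v,w$ with $Q(v)\equiv v\cdot w\equiv4\bmod8$ and put $v'=v+4w$. Then $r_vr_{v'}$ acts trivially on $\cD$ and has spinor norm $5$. So $(\Delta,5)_2=1$, i.e., $\Delta$ is odd.

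Let $r>0$, and let $Q(v)=t$ be odd. By (b), the odd values of $Q$ fill at most two classes modulo $8$. Suppose that the constituent of scale $4$ is diagonal and nonzero. Then $v^\perp$ contains orthogonal vectors $w,w'$ with $Q(w)\equiv2\bmod4$ and $Q(w')\equiv2$, $4$ or $6\bmod8$, and they produce three classes. So $Q$ has the stated shape. It takes a value $t+4\bmod8$, so $\Delta$ is odd. No element of order $4$ in $\cD$ has square $\pm\frac14\bmod\Z$. Therefore $h/2\notin2\cK_2^\perp$, which gives the inequality.

The last assertion follows because $\ell_2\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nosplit}]
We reach a contradiction in four steps.

\smallskip
\textbf{Step 1: $5\nmid\Delta$.} Otherwise $\ell_5\ge2$. By (c) and (d), either $\cK_5=0$ and $\s=2\A_9$ or $\A_{14}+\A_4$, or $\cK_5\ne0$ and $\s=4\A_4+\A_2$ or $4\A_4+2\A_1$. There are no big points. So $2$ is unramified, $\Delta=5$, and (e) with $y=h/2$ gives $2\in B$. Hence $\cD_2$ is even. This excludes $4\A_4+2\A_1$ and forces $\ell_2<3$ in the other cases. So $p=2$ and $B=\{2,5\}$. Now $f_5(5)=f_3(-3)=-1$, contrary to (d) if $\s$ contains $\A_9$ or $\A_2$. For $\A_{14}+\A_4$, the prime $2$ is not critical by (g).

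\smallskip
\textbf{Step 2: $2$ is ramified.} Assume not. Then $\Delta\in\{1,-3,-7,21\}$, and (e) shows:
\begin{equation}\label{hflip}
\text{if $h/2\in\cK^\perp$, then $2\in B$ if and only if $3\mid\Delta$.}
\end{equation}
Suppose that $q\ge5$, $q\ne p$, is active. By (b) and (c), $\cK_q=0$, and $\s$ contains $2\A_6$ or three $5$-points, $\A_4$ among them. The rest of $\s$ has rank at most $6$. So $3\nmid\Delta$ by (d), and $2\notin B$ by \eqref{hflip}. Now (d) for $\A_{q-1}$ gives $q\notin B$; hence $q=7$. Then $B$ contains an unramified odd prime other than $p$. This forces $\s=2\A_6+3\A_2$, which has no $p$-point. Thus $\Delta\in\{1,-3\}$, and $B$ is a pair in $\{2,3,p\}$.

\emph{Case $\Delta=1$, $2\notin B$.} Here $p\ge5$ and $\ell_3\ge3$, so $\cK_p=0$. As $f_p\equiv-1$, (d) leaves $\A_{14}$ as the only possible $p$-point. Then $\s=\A_{14}+2\A_2$ and $\cK_3=0$, and (d) fails for $\A_2$.

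\emph{Case $\Delta=1$, $B=\{2,q\}$.} As $f_2\equiv-1$, no short class lies in $\cK^\perp$. So the big points have rank at least $9$. The odd part of $\cK$ is then trivial, or of order $3$ with support $\A_{11}+2\A_2$, $\A_{11}+\A_5$ or $\A_{11}+\E_6$. The last two supports contribute nothing to $\ell_3$. Since $f_q\equiv-1$ and $\ell_q\ge1$, (d) shows that the only $q$-point is $\A_{11}$. Hence $p=3$, $n=1$, and $\cD_2$ is even with $\ell_2=3$.

As $|\cK_2|\ge4$, this excludes $\A_{11}+\A_7$. So $|\cD_2|=16$ or $64$; hence $c$ and $b$ are even, and $b=2$. The code $N$ has a word containing $h$, so its only nonzero word is $\{h,\A_{11}\}$. Since $2\cK_2\subset N$, the short class of the other big point lies in $\cK^\perp$, a contradiction.

In the remaining cases $\Delta=-3$. Modulo squares, the solutions of $f_3(s)=1$ are $s=-1,-3$ if $3\in B$, and $s=1,3$ otherwise.

\emph{Case $\cK_3\ne0$, $p\ge5$.} The point $\A_{14}$ would give $\ell_3\le1$. So the support of an element of $\cK_3$ and a $p$-point take rank at least $16$. Then $\s$ has at most two $2$-points, of types $\A_1$ or $\A_5$. By \eqref{hflip}, $\cD_2$ is even with $\ell_2\ge3$, which is impossible.

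\emph{Case $\cK_3\ne0$, $p=2$.} Here $3\in B$. By (d), no two points $\A_2$ have the same coordinates up to sign. By (g), $\s\ne9\A_2$, so the total weight is at most $8$, and all words of $\cK_3$ have weight $6$. Averaging the weights gives $\dim\cK_3\le2$. In dimension $2$, the coordinates fall into four classes of weight $2$ up to sign, and one class must be $2\A_2$.

So $|\cK_3|=3$. Its support has at most three points, has rank at least $15$, and contributes at most $1$ to $\ell_3$. It must contribute exactly $1$, so it contains neither $\A_{11}$ nor $\A_{14}$. Moreover, $n=1$ and there is one more point $\A_2$. The simultaneous symmetry of the points of the support is a reflection of $\cD_3$. By (b) and (d), $Q$ on $V_3$ is $\langle-1,-3,s\rangle$ with $s=-1$ or $-3$. This form is anisotropic. But $V$ is isotropic at all other places, contrary to reciprocity.

\emph{Case $\cK_3=0$, $3\in B$.} By (d), there is no $\A_5$, $\E_6$, $2\A_2$ or $2\A_8$. So the $3$-points are $\A_2$ and one of $\A_8$, $\A_{11}$, $\A_{14}$, and $n=1$. The set $\A_{14}+\A_2+2\A_1$ has odd $\cD_2$, contrary to \eqref{hflip}. In the other two cases $V_3$ is anisotropic, as above. If $p$ is odd, then $h/2\notin\cK^\perp$ by \eqref{hflip}. So $\s=\A_{11}+\A_4+\A_2+\A_1$, where $5$ is not critical by (g). If $p=2$, reciprocity provides a $q$-point with $q\ge5$, and $q\equiv1\bmod3$ by (d). So $\s=\A_8+\A_6+\A_2+2\A_1$, and $\cD_2$ is odd.

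\emph{Case $\cK_3=0$, $B=\{2,p\}$.} By (d), there is no $\A_2$ or $\A_8$. As there is a $p$-point, $\s$ has exactly two $3$-points, of types $\A_5$ or $\E_6$, and $n=1$. By (d), the $p$-point is $\A_4$; the rest has rank at most $4$. The form $V_3=\langle3,3,1\rangle$ is anisotropic. The even form $\cD_2$ lives on $\Z/4\oplus(\Z/2)^2$. So $Q/2$ on $T_2$ is the sum of a unimodular plane and $ux^2$, $u$ a unit, and it is isotropic. This contradicts reciprocity.

\smallskip
\textbf{Step 3: $\Delta=-1$ and $B=\{2,p\}$.} By Step 2, $p$ is odd and Lemma \ref{two} applies; in particular, the big points have rank at least $6$. Suppose that an odd $q\ne p$ is active. If $q\ge5$, the $q$-points have rank at least $12$ and leave no room for a $p$-point. So $q=3$ and $p\ge5$. There is no room for $\A_{11}$ or $\A_{14}$, and the $3$-points have rank at most $8$. By (d), $3\nmid\Delta$; so $\s\supset3\A_2$. Then $\Delta=-1$ by Lemma \ref{two}, and $p=7$ by (d). Thus $\s=\A_6+2\A_3+3\A_2$ and $\cK=0$. Now $Q=\langle2,-6,-6\rangle$ on $T_2$, whereas the product of the coefficients is $|\cD|/8$, i.e., $42$ modulo squares. This is impossible, as $21$ is not a square in $\Q_2$.

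So $B=\{2,p\}$ and $\Delta\in\{-1,\pm2\}$. Then $f_2(2)=-1$, and (e) gives $h/4\notin\cK^\perp$. In particular, $\cK_2\ne0$.

If $\s$ contains $\A_{15}$ or $2\A_7$, then it is $\A_{15}+\A_2+\A_1$, $2\A_7+\A_4$ or $2\A_7+\A_2+2\A_1$. In the first two cases no element of order $2$ in $\cK$ involves $h$. So $|\cK|\ge4$ and $|\cD_2|\le16$, contrary to Lemma \ref{two}. In the third case $3$ is not critical by (g). Hence the hypotheses of Lemma \ref{two} hold, and $\Delta=-1$.

If $\cK$ has an odd part, then $\s=6\A_2+2\A_3$ or $\A_{11}+\A_3+2\A_2$, and again $|\cD_2|\le16$. So $\cK=\cK_2$. Now (d) and the bound on the rank show that $p\equiv3\bmod4$, that there is no $\A_8$, and that the odd part of $|\cD|$ is $p^n5^i$ for some $i\ge0$. Also, $f_2(s)=1$ if and only if the odd part of $s$ is $3\bmod4$. Therefore \emph{the situations described in} (f) \emph{do not occur}.

Finally, $e=1$ in Lemma \ref{two} if and only if $\s\supset\A_7$. Indeed, the class of order $2$ of $\A_7$ has norm $2$, so it is not in $\cK$. Hence some element of $\cK^\perp$ has an odd coordinate at $\A_7$, and its order in $\cD$ is divisible by $8$.

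\smallskip
\textbf{Step 4: the shape of $\cD_2$.} Three shapes remain.

\emph{Case 1: $\cD_2$ has a summand $\Z/2$.} In the notation of Lemma \ref{two}, $r+2j+e=n+2$, the inequality reads $b\ge2j+e$, and each $t$ is $3\bmod4$. The odd part of the determinant of $Q$ is $(-1)^n\bmod4$, and each of the $j$ planes contributes $-1\bmod4$ to it. If $e=0$, it follows that $j$ is even, hence $j\ge2$. But $j\ge2$ gives $n\ge3$ and $b\ge4$, for which there is no room. If $e=j=1$, then $n\ge2$ and $b\ge3$, so $\s=\A_7+2\A_3+2\A_2$. In that case $|\cE_2|/|\cD_2|=2$ is not a square.

So $n=1$, $|\cD_2|=32$, and $Q=\langle t_1,t_2,4t'\rangle$ with $t_1\equiv t_2\equiv t'\equiv3\bmod4$. This form is anisotropic, so $V_5$ is anisotropic by reciprocity. However, $V_5$ is isotropic if the $5$-points are $2\A_4$. By (g), it is also isotropic if the only $5$-point is $\A_4$, since then $p=3$ or $7$. There remains $\A_9+\A_7+\A_2$, where $3$ is not critical by (g).

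\emph{Case 2: $\cD_2\cong\Z/8\oplus(\Z/4)^{n+1}$.} By (f), some $x\in\cK$ has coordinate $\pm2$ at $\A_7$. Then $2\cK_2^\perp$ is a proper subgroup of $2\cE_2$, and it contains the nonzero element $2x\in\cK$. So $|2\cD_2|\le|2\cE_2|/4$, i.e., $b\ge n+3$. Hence $\s=\A_7+3\A_3+\A_2$ and $\cK=\langle x\rangle$. By (f), the coordinates of $x$ at the points $\A_3$ are $0,\pm1,2$. Then $x^2\equiv-\frac{13}4+\delta\bmod2$ with $\delta\in\{0,\frac14,1\}$, so $x$ is not isotropic.

\emph{Case 3: $\cD_2\cong(\Z/4)^{n+2}$.} Here $c$ is even, $b\equiv n+1\bmod2$, and $b\ge n+1$. The bound on the rank leaves $(n,b)=(1,4)$, $(2,3)$ or $(1,2)$.

Let $(n,b)=(1,4)$. By (g), $\s$ is the sum of $4\A_3$ and one of $\A_4+\A_2$, $\E_6$, $\A_5+\A_1$. One has $|\cK|=4\cdot2^{c/2}$ and $|N|\le2$. The $2$-torsion of $\cK$ projects, with kernel $N$, to a self-orthogonal subgroup on the small points. So $\cK\cong\Z/4$ or $\Z/4\oplus\Z/2$. An element $x\in\cK$ of order $4$ has odd coordinates at three points $\A_3$ at least. There are at most two homomorphisms $\cK\to\Z/4$ with $x\mapsto1$, contrary to (f).

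In the other two cases $|2\cD_2|=|2\cE_2|$. So $N=0$, $2\cK=0$ and $2\cK_2^\perp=2\cE_2$. The group $\cK\ne0$ projects isomorphically onto a self-dual subgroup $C$ of the $2$-primary discriminant of the small points.

Let $(n,b)=(2,3)$. Then $p=3$. If the $3$-points are $2\A_2$, then $\det T=256\cdot9$. The unimodular part of $T_3$ has square determinant, so it is not hyperbolic. Otherwise $\s=\A_5+3\A_3+\A_2+\A_1$ and $|\cK|=2$, contrary to (f).

Let $(n,b)=(1,2)$. Choose $\gamma_0,\gamma_1,\gamma_2\in\cK_2^\perp$ whose doubles are $h/2$ and the classes of order $2$ of the two big points. Their mutual products lie in $\frac12\Z$. By (e), $\gamma_m^2\equiv-\frac14\bmod\Z$. This holds for a point $\A_{11}$ too: in that case $p=3$, and the symmetry of $\A_{11}$ contributes the extra factor $f_3(-3)=1$. So $Q/2$ on $T_2$ is diagonal with all coefficients $3\bmod4$, and it is anisotropic. By reciprocity, $V_5$ is anisotropic, so there is a $5$-point.

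Now a point $\A_{11}$ leaves no room for small points. A point $\A_5$ or $\A_9$ gives $|\cD|=64\cdot15$; by (g), $3$ is not critical in the first case, and $V_5$ is isotropic in the second. So the small points have total rank at most $6$, and $C$ extends their sum to a unimodular integral lattice. Such a lattice has a vector of norm $1$, i.e., $C$ contains a short class $y$. By (c), the element of $\cK$ over $y$ is $y+2\gamma$, where $\gamma=\gamma_0+\gamma_1+\gamma_2$. So $y\in\cK^\perp$, and the map in (e) acts on $\cD$ as the reflection in $\gamma$. But $\gamma^2\equiv\frac14\bmod\Z$, so $f_2(2\gamma^2)=-1$. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The marked models for which $|h|$ is a birational morphism onto a quartic form an open substack $\cN^\circ\subset\cN$. If it has a point of finite height, then it has an ordinary one, whose canonical lift is a complex quartic. Together with Lemma \ref{local}, this proves (2).

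Let $\Sigma$ be $p$-ordinary. The generic member $Y$ of a component of $\cN_k$ has $\Pic Y=\Sigma$, since, at finite height, a larger lattice deforms in fewer than $n$ parameters. So $\Pic Y$ has no $e$ with $e^2=0$ and $e\cdot h\in\{1,2\}$. Then $Y$ lies in $\cN^\circ$ by Saint-Donat's criterion, which we check in any characteristic.

Let $M$ be the moving part of $|h|$. If $M^2=0$, then $M=3e$ with $e\cdot h=1$. Otherwise $M^2=4$ by Riemann--Roch, and $M=h$ by the Hodge index theorem. The image of $|h|$ is not a curve, since $h$ is not divisible by any $m\ge3$. A base point would make $Y$ birational to a quadric or a cubic. A map of degree $2$ onto a quadric would give, from a ruling, a class $e$ with $e^2=0$ and $e\cdot h=2$. So the image is a quartic, and it is simple by adjunction.

By Theorem \ref{general} and Proposition \ref{nosplit}, $\cN^\circ_k/A$ is therefore a disjoint union of irreducible open subsets indexed by the complex families. The $PGL_4$-torsor of projective frames over $\cN_k^\circ$ maps onto $\cM_k(\Sigma)$, and the fibres are the $A$-orbits.

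This map is closed. Indeed, consider a family of quartics over a discrete valuation ring with both fibres in $\cM_k(\Sigma)$. It has a simultaneous resolution after a finite base change \cite{Ar}. Specialization embeds the generic configuration in the special one. As they are isomorphic, this embedding is bijective, and the marking extends. Hence $\cM_k(\Sigma)$ has the same connected and irreducible components as $\cN^\circ_k/A$, and their dimension is $n+15=34-\mu$.\qed

\subsection{Proof of Corollary \ref{nonspecial}}
By Theorem \ref{main} and the main theorem of \cite{G1}, it suffices to decide when $T_p\supset\U_p$.

For odd $p$, the unimodular part of $T_p$ has rank $21-\mu-\ell_p(\s)$, and it contains $\U_p$ if this rank is at least $3$. Let the rank be $2$, so that there are $n$ $p$-points. Modulo squares, a $p$-point $\A_{m-1}$ contributes $\langle-m\rangle$ to $T_p$, and $\E_6$ contributes $\langle3\rangle$. Since $\det T=(-1)^n4|\disc\s|$, the unimodular part has determinant $(-1)^ed$. This gives (2).

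For $p=2$, the unimodular part has even rank $20-\mu-\ell_2(\s)$, and it contains $\U_2$ if this rank is at least $4$. Let the rank be $2$. If $\disc_2\s$ is odd, i.e., $\s$ has a point $\A_{4m+1}$, $\D_{4m+2}$ or $\E_7$, then $T/2T$ contains a hyperbolic plane, which lifts to $T_2$. Otherwise $T/2T$ and $\s/2\s$ have the same Arf invariant, because $\mathbf L/2\mathbf L$ is split. The points with Arf invariant $1$ are those counted in (3).\qed

\subsection{A family that splits}\label{example}
Let $\Sigma=\E_8\oplus\A_8\oplus\A_2\oplus\Z h$ with $h^2=28$. It embeds primitively in $\mathbf L$ by \cite{Ni}, since $\ell_q(\Sigma)\le2$ for all $q$. One has $\det T=-756$. The unimodular part of $T_7$ has determinant $3$ modulo squares, so it is hyperbolic, and $7$ is critical.

On $T_3$ one has $Q=\langle-1,-3,-9\rangle$. The group $O(T_3)$ is generated by the three coordinate reflections and a pro-$3$ group. So $\det g=(-3,\sn g)_3$ for all $g\in O(T_3)$. An element $g\in\Gamma$ acts trivially on $\disc_qT$ for $q\ne3$. Hence its spinor norm is a unit at these primes, and it is positive. By the product formula, $\det g=1$. Since $g$ acts trivially on $\disc_7T$, we get $\varepsilon(g)=\det g=1$. By Theorem \ref{general}, each complex family with this configuration has two irreducible components in characteristic $7$.

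\begin{thebibliography}{99}
\bibitem{AD} A.~Akyol and A.~Degtyarev, \emph{Geography of irreducible plane sextics}, Proc. London Math. Soc. \textbf{111} (2015).
\bibitem{AGHM} F.~Andreatta, E.~Goren, B.~Howard and K.~Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}, Ann. of Math. \textbf{187} (2018).
\bibitem{Ar} M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974).
\bibitem{Ch} C.-L.~Chai, \emph{Methods for $p$-adic monodromy}, J. Inst. Math. Jussieu \textbf{7} (2008).
\bibitem{De} P.~Deligne, \emph{Rel\`evement des surfaces $K3$ en caract\'eristique nulle}, Lecture Notes in Math. 868, Springer, 1981.
\bibitem{G1} \c C.~G\"une\c s Akta\c s, \emph{Classification of simple quartics up to equisingular deformation}, Hiroshima Math. J. \textbf{47} (2017); arXiv:1508.05251.
\bibitem{G2} \c C.~G\"une\c s Akta\c s, \emph{Deformation classification of quartic surfaces with simple singularities}, arXiv:2304.05742.
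\bibitem{G3} \c C.~G\"une\c s Akta\c s, \emph{Classification of projective models of $K3$-surfaces}, arXiv:2610.16408.
\bibitem{Hi} H.~Hida, \emph{Irreducibility of the Igusa tower}, Acta Math. Sin. (Engl. Ser.) \textbf{25} (2009).
\bibitem{HX} P.~van Hoften and L.~Xiao Xiao, \emph{Monodromy and irreducibility of Igusa varieties}, arXiv:2102.09870.
\bibitem{Hu} D.~Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge Univ. Press, 2016.
\bibitem{IIK} K.~Ito, T.~Ito and T.~Koshikawa, \emph{CM liftings of $K3$ surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma \textbf{9} (2021).
\bibitem{KM} W.~Kim and K.~Madapusi Pera, \emph{$2$-adic integral canonical models}, Forum Math. Sigma \textbf{4} (2016).
\bibitem{KS} A.~Kret and S.~W.~Shin, \emph{$H^0$ of Igusa varieties via automorphic forms}, arXiv:2102.10690.
\bibitem{M15} K.~Madapusi Pera, \emph{The Tate conjecture for $K3$ surfaces in odd characteristic}, Invent. Math. \textbf{201} (2015).
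\bibitem{M16} K.~Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. \textbf{152} (2016).
\bibitem{M19} K.~Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019).
\bibitem{M25} K.~Madapusi, \emph{Connected components of special cycles on Shimura varieties}, arXiv:2505.02084.
\bibitem{MM} R.~Miranda and D.~R.~Morrison, \emph{Embeddings of integral quadratic forms}, manuscript, 2009.
\bibitem{Ni} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980).
\bibitem{Ny} N.~O.~Nygaard, \emph{The Tate conjecture for ordinary $K3$ surfaces over finite fields}, Invent. Math. \textbf{74} (1983).
\bibitem{Og} A.~Ogus, \emph{Supersingular $K3$ crystals}, Ast\'erisque \textbf{64} (1979).
\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
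\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem{RS} A.~N.~Rudakov and I.~R.~Shafarevich, \emph{Surfaces of type $K3$ over fields of finite characteristic}, J. Soviet Math. \textbf{22} (1983).
\bibitem{Sh} T.~Shioda, \emph{Kummer sandwich theorem of certain elliptic $K3$ surfaces}, Proc. Japan Acad. Ser. A \textbf{82} (2006).
\bibitem{SI} T.~Shioda and H.~Inose, \emph{On singular $K3$ surfaces}, Complex analysis and algebraic geometry, Iwanami Shoten, 1977.
\bibitem{Ta} L.~Taelman, \emph{Ordinary $K3$ surfaces over a finite field}, J. Reine Angew. Math. \textbf{761} (2020).
\end{thebibliography}

\end{document}
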